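\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\HW}{\mathrm{H}W}
\newcommand{\sg}[1]{\mathfrak{S}_{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hecke group algebras of arbitrary Coxeter groups]
{Bases, presentations and representations of the Hecke group algebra
of an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke group algebra of a Coxeter group is generated by the simple
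reflections and the sorting operators acting on the group. Hivert and
Thi\'ery described it for finite groups, and conjectured a presentation
for the symmetric groups. We treat all finitely generated Coxeter groups,
over any commutative ring. The algebra consists of the operators of finite
range which preserve left antisymmetries. It has the same basis as in the
finite case, and an explicit finite presentation. The relations of rank at
most two suffice if and only if the group is of type FC. This covers all
finite groups, and proves the conjecture once two elementary families of
relations missing from its statement are restored. The Morita equivalence
with an incidence algebra extends as well, to a natural category of modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system and $k$ a commutative ring. Each $s\in S$
acts in two ways on the free module $kW$: by right multiplication, and by
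the \emph{sorting operator} $\pi_s$, which sends $u\in W$ to the longer of
$u$ and $us$. The operators of the first kind generate the group algebra,
and those of the second kind the $0$-Hecke algebra. Together they generate
the \emph{Hecke group algebra} $\HW$.

The first case to be studied was that of the symmetric groups over
$\mathbb C$, by Hivert and Thi\'ery~\cite{HT1}. They proved that $\HW$ is the
algebra of all operators preserving left antisymmetries, that it has the basis
\begin{equation}\label{eq.basis}
  \{\,w\pi_v \mid \Des(w)\cap\Des(v^{-1})=\emptyset\,\},
\end{equation}
and that it is Morita equivalent to the incidence algebra of a boolean
lattice. They also conjectured a presentation~\cite[Conjecture~1]{HT1}, the
obstacle being that the associated rewriting procedure was not known to
terminate. The three theorems were extended to finite Coxeter groups
in~\cite{HT2}, where the presentation remains conjectural. With Schilling,
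they realized the Hecke group algebra of a Weyl group as a quotient of the
affine Hecke algebra~\cite{HST1}, and found analogues for intervals of the
weak order~\cite{HST2}. In all these works $W$ is finite, and we know of no
earlier proof of the conjecture.

The purpose of this article is to remove the finiteness of $W$, and to solve
the presentation problem in that generality. The plan and the main results
are as follows.

In Section~\ref{sec.algebra} we show that, for every $W$, the algebra $\HW$
consists exactly of the operators \emph{of finite range} which preserve left
antisymmetries, and that~\eqref{eq.basis} is still a basis
(Theorem~\ref{thm.main}). The dimension count of~\cite{HT1} is no longer
available. We replace it by a factorization of $\HW$ into two $0$-Hecke
algebras, with a closed formula for moving one past the other.

In Section~\ref{sec.presentations} we show that finitely many instances of
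this formula give a presentation of $\HW$. We then determine when the
relations involving at most two elements of $S$ are enough. This happens if
and only if $W$ is of type FC (Theorem~\ref{thm.presentation}). Thus it
happens for all finite and all right-angled groups, but for no irreducible
affine group with $|S|\ge3$. The conjectured presentation, completed by two
elementary families of relations, follows (Corollary~\ref{cor.conjecture}).

In Section~\ref{sec.representations} we describe the \emph{smooth}
$\HW$-modules, a class which contains all modules when $W$ is finite. Their
category is that of the modules over the incidence algebra of the poset of
spherical subsets of $S$ (Theorem~\ref{thm.morita}).

\section{Background}

\subsection{Coxeter groups}

Throughout, $S$ is finite and $k$ is a nonzero commutative ring. Operators
act on the right, and modules are right modules. We refer to~\cite{BB} for
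the standard facts on Coxeter groups.

We write $\ell$ for the length, $\e(u)=(-1)^{\ell(u)}$ for the sign, $\le$
for the Bruhat order, and $m_{st}$ for the order of $st$. The set of letters
in a reduced word for $u$ is $\supp(u)$. The sets of \emph{descents} and of
\emph{recoils} of $u$ are
\[
  \Des(u)=\{s\in S\mid us<u\},\qquad \Rec(u)=\{r\in S\mid ru<u\}.
\]
We call a pair $(a,b)\in W^2$ \emph{coprime} if
$\Rec(a)\cap\Rec(b)=\emptyset$.

A product $u=pa$ is \emph{reduced} if $\ell(u)=\ell(p)+\ell(a)$. Then $p$ is
a \emph{prefix} of $u$, $a$ is a \emph{suffix} of $u$, and
$\Rec(p)\subseteq\Rec(u)$. Two suffixes $x,y$ of a same element have a least
upper bound $x\vee y$ for the suffix order.

A subset $J\subseteq S$ is \emph{spherical} if the subgroup $W_J$ which it
generates is finite; its longest element is then $w_J$. Sets of descents and
sets of recoils are spherical. For any $J$, each $u$ is uniquely a product
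$qb$ with $q\in W_J$ and $\Rec(b)\cap J=\emptyset$. This product is reduced,
and $q=w_J$ if $J\subseteq\Rec(u)$. Following~\cite{CD}, $W$ is \emph{of type
FC} if every $J\subseteq S$ such that $m_{st}<\infty$ for all $s,t\in J$ is
spherical.

Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, with simple roots
$\alpha_s$. The roots of $W_J$ form the set $\Phi_J$ of the roots lying in
the span of $(\alpha_s)_{s\in J}$. If $t$ is the reflection with positive
root $\alpha$, then $ut>u$ if and only if $u\alpha\in\Phi^+$.

\subsection{The $0$-Hecke monoid}

The operators $\pi_s$ satisfy the \emph{$0$-Hecke relations}: they are
idempotent and obey the braid relations. Hence
$\pi_x=\pi_{s_1}\cdots\pi_{s_n}$ does not depend on the reduced word
$s_1\cdots s_n$ of $x$. The \emph{Demazure product} $u*x:=u\cdot\pi_x$ is
associative, and $\pi_x\pi_y=\pi_{x*y}$. It agrees with $ux$ when this
product is reduced, and $s*u$ is the longer of $u$ and $su$. In general $x$
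is a suffix of $u*x$, and $u*x$ is a reduced product $ux'$ with $x'\le x$.

\subsection{Closed sets of reflections}

Let $\Inv(u)$ be the set of reflections $t$ such that $ut<u$. For $s\in S$
and $t\neq s$,
\begin{equation}\label{eq.inv}
  t\in\Inv(u)\iff sts\in\Inv(us).
\end{equation}
An \emph{edge} is a pair $\{u,ru\}$ with $r\in S$. Its \emph{label} is
$u^{-1}ru$, the only reflection by which $\Inv(u)$ and $\Inv(ru)$ differ. The
labels along a shortest path from $u$ to $u'$ form the symmetric difference
of $\Inv(u)$ and $\Inv(u')$.

Call a set $\Sigma$ of reflections \emph{closed} if, for every spherical
$I=\{r,r'\}$, every $b$ without recoil in $I$, and every reflection
$t\in W_I\setminus I$,
\[
  b^{-1}tb\in\Sigma\ \Longrightarrow\ b^{-1}rb,\ b^{-1}r'b\in\Sigma .
\]
We use two kinds of finite closed sets.

The first is the set $\Sigma_n$ of reflections of length at most $n$. To see
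that it is closed, note that $b^{-1}\Phi_I^+\subseteq\Phi^+$. So, for
$g\in W_I$ and $\alpha\in\Phi_I^+$ with $g\alpha$ positive, both
$b^{-1}\alpha$ and $(b^{-1}gb)(b^{-1}\alpha)$ are positive. Therefore
$g\mapsto b^{-1}gb$ is increasing from $W_I$ to $W$ for the Bruhat order. It
remains to observe that $r,r'<t$.

The second is the set of small reflections. A reflection $t$
\emph{dominates} $t'$ if every set $\Inv(u)$ which contains $t$ contains
$t'$, and $t$ is \emph{small} if it dominates only itself. Brink and
Howlett~\cite{BH} proved that there are finitely many small reflections. Dyer
and Hohlweg~\cite[Section~4]{DH} proved that their set is \emph{bipodal}: if
a small reflection lies in a maximal dihedral reflection subgroup without
being one of its two canonical generators, then both canonical generators are
small. The subgroup $b^{-1}W_Ib$ is maximal dihedral, with canonical
generators $b^{-1}rb$ and $b^{-1}r'b$. So the set of small reflections is
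closed.

For a finite closed set $\Sigma$, put
\[
  L_\Sigma=\{\,a\in W\mid a^{-1}ra\in\Sigma\text{ for all }r\in\Rec(a)\,\}.
\]
We write $L$ for this set when $\Sigma$ is the set of small reflections. It
consists of the inverses of the \emph{low elements} of~\cite{DH,DFHM}, for
which (b) and (c) below are known. We do not use this identification.

\begin{lemma}\label{lem.closed}
Let $\Sigma$ be finite and closed.
\begin{itemize}
\item[(a)] If $a\in L_\Sigma$, $u=p*a$ and $r\in\Rec(u)\setminus\Rec(p)$,
  then $u^{-1}ru\in\Sigma$.
\item[(b)] The set $L_\Sigma$ has at most $2^{|\Sigma|}$ elements.
\item[(c)] The set $L$ contains $S$ and is stable under taking prefixes.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $\ell(p)$, the case $p=1$ being the definition. Take
$r'\in\Rec(p)$ and put $I=\{r,r'\}\subseteq\Rec(u)$. Write $u=w_Ib$ and
$p=qp_0$, where $q\in W_I$, and $b$ and $p_0$ have no recoil in $I$. Then
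$q\ne1$ and $r\notin\Rec(q)$. As $u=q*(p_0*a)$, we have $p_0*a=cb$ with
$c\in W_I$ and $q*c=w_I$. Since $q\neq w_I$, we have $c\neq1$. A recoil $r''$
of $c$ is a recoil of $cb$ but not of $p_0$, so by induction
\[
  b^{-1}(c^{-1}r''c)\,b\in\Sigma\qquad\text{for all }r''\in\Rec(c).
\]
Put $\bar r=w_Irw_I\in I$. We must show that $b^{-1}\bar rb\in\Sigma$. If
$c=w_I$, take $r''=r$. If $\ell(c)=1$, then $qc=w_I=rq$, so that $c=\bar r$;
take $r''=c$. Otherwise $1<\ell(c)<\ell(w_I)$. Then $c^{-1}r''c\notin I$, and
we conclude because $\Sigma$ is closed.

(b) Let $a\in L_\Sigma$, and let $U$ be the set of elements having $a$ as a
suffix. If $u=pa$ is reduced and $ru\notin U$, then
$r\in\Rec(u)\setminus\Rec(p)$. By (a), every edge leaving $U$ thus has its
label in $\Sigma$. Suppose that $a'\in L_\Sigma$ and
$\Inv(a')\cap\Sigma=\Inv(a)\cap\Sigma$. A shortest path from $a$ to $a'$ has
no label in $\Sigma$, so $a$ is a suffix of $a'$. By symmetry, $a=a'$.

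(c) Simple reflections are small, so $S\subseteq L$. Take $u\in L$,
$s\in\Des(u)$ and $r\in\Rec(us)$. Then $t=u^{-1}ru$ is small, and we must
show that $sts$ is small. Suppose that $sts$ dominates $t'$. The set
$\Inv(us)$ contains $sts$ but not $s$, so $t\neq s$ and $t'\ne s$.
By~\eqref{eq.inv}, $t$ dominates $st's$. Hence $t'=sts$.
\end{proof}

\section{The algebra $\HW$}\label{sec.algebra}

\begin{definition}
The algebra $\HW$ is the subalgebra of $\End(kW)$ generated by the operators
$s$ and $\pi_s$, for $s\in S$.
\end{definition}

\subsection{Basic properties of $\HW$}

For $f\in\End(kW)$, let $f_{u,z}$ be the coefficient of $z$ in $u\cdot f$. We
say that $f$ has \emph{finite range} if $\ell(u^{-1}z)$ is bounded on the
pairs with $f_{u,z}\neq0$. These operators form an algebra containing $\HW$.
It has an involutive anti-automorphism $\dagger$, the signed transposition,
defined by $(f^\dagger)_{u,z}=\e(u)\e(z)f_{z,u}$.

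We have $w^\dagger=\e(w)w^{-1}$ for $w\in W$. Put $\theta_y:=\pi_y^\dagger$,
that is,
\begin{equation}\label{eq.theta}
  u\cdot\theta_y=\sum_{p\,:\ p*y=u}\e(u)\e(p)\,p .
\end{equation}
In particular $u\cdot\theta_s$ is $u-us$ if $s\in\Des(u)$, and $0$ otherwise.
It follows that
\[
  \theta_s=\pi_s-s\qquad\text{and}\qquad\theta_s\pi_s=0 .
\]
So the $\pi_s$ and the $\theta_s$ generate $\HW$, and $\dagger$ preserves
$\HW$. The $\theta_s$ satisfy the $0$-Hecke relations. Note the reversed
order: $\theta_y=\theta_{s_n}\cdots\theta_{s_1}$ for a reduced word
$y=s_1\cdots s_n$, and $\theta_x\theta_y=\theta_{y*x}$.

For $r\in S$, a vector $v\in kW$ is \emph{left $r$-antisymmetric} if
$rv=-v$. These vectors are spanned by the $u-ru$. An operator
\emph{preserves left antisymmetries} if it stabilizes this submodule for each
$r$.

\begin{theorem}\label{thm.main}
Let $W$ be any finitely generated Coxeter group.
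\begin{itemize}
\item[(a)] An operator on $kW$ belongs to $\HW$ if and only if it has finite
  range and preserves left antisymmetries.
\item[(b)] The operators $\theta_a\pi_b$, for $(a,b)$ coprime, form a basis
  of $\HW$. The expansion of $f\in\HW$ is
  \begin{equation}\label{eq.expansion}
    f=\sum_{(a,b)\text{ coprime}}\e(a)\,f_{a,b}\ \theta_a\pi_b .
  \end{equation}
\item[(c)] The operators $w\pi_v$, for $\Des(w)\cap\Rec(v)=\emptyset$, form a
  basis of $\HW$.
\end{itemize}
\end{theorem}

For $W$ finite and $k=\mathbb C$, items (a) and (c) are the theorems
of~\cite{HT1,HT2}. We prove (a) and (b) in the next subsection, and (c) in
the following one.

\subsection{Antisymmetries and the straightening formula}

The first lemma adapts the linear relations used in~\cite{HT1}.

\begin{lemma}\label{lem.antisym}
The elements of $\HW$ preserve left antisymmetries. An operator $f$ which
preserves left antisymmetries is determined by its coefficients $f_{a,b}$ at
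the coprime pairs.
\end{lemma}

\begin{proof}
The first claim is clear for $s$. If $u^{-1}ru=s$, then
$(u-ru)\cdot\pi_s=0$. Otherwise $s$ is a descent of both $u$ and $ru$ or of
neither, so $(ru)\cdot\pi_s=r(u\cdot\pi_s)$. This proves it for $\pi_s$.

The antisymmetry of $(u-ru)\cdot f$ reads
$f_{u,z}=f_{ru,z}+f_{ru,rz}-f_{u,rz}$. When $r$ is a common recoil of $u$ and
$z$, the three pairs on the right have a smaller total length than $(u,z)$.
The second claim follows by induction.
\end{proof}

\begin{lemma}\label{lem.dual}
Let $(a,b)$ and $(u,z)$ be coprime pairs. Then $(\theta_a\pi_b)_{u,z}$ is
$\e(a)$ if $(u,z)=(a,b)$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By~\eqref{eq.theta}, this coefficient is the sum of $\e(u)\e(p)$ over the $p$
such that $p*a=u$ and $p*b=z$. Such a $p$ is a common prefix of $u$ and $z$,
so $p=1$.
\end{proof}

\begin{proposition}[Straightening formula]\label{prop.straight}
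For $x,y\in W$, there are finitely many coprime pairs $(a,b)$ such that
$a*x=b*y$, and
\begin{equation}\label{eq.straight}
  \pi_x\theta_y=\sum_{\substack{(a,b)\text{ coprime}\\ a*x=b*y}}
  \e(a)\,\e(b)\,\e(a*x)\ \theta_a\pi_b .
\end{equation}
\end{proposition}

\begin{proof}
Given such a pair, write $u=a*x=b*y$ as reduced products $u=ax'=by'$, with
$x'\le x$ and $y'\le y$. Then $u$ is a reduced product $c\,(x'\vee y')$, and
$c$ is a prefix of both $a$ and $b$. Hence $c=1$ and $u=x'\vee y'$. So
$(a,b)$ is determined by $(x',y')$, which ranges over a finite set.

By~\eqref{eq.theta}, $(\pi_x\theta_y)_{a,b}$ is $\e(a*x)\e(b)$ if $a*x=b*y$,
and $0$ otherwise. By Lemma~\ref{lem.dual}, the two sides
of~\eqref{eq.straight} have the same coefficients at coprime pairs. They are
equal by Lemma~\ref{lem.antisym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(a) and (b)]
The span of all the $\theta_a\pi_b$ contains $1$ and the generators. It is
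stable under products by~\eqref{eq.straight}, so it is $\HW$. If $r$ is a
common recoil of $a$ and $b$, then
\begin{equation}\label{eq.zero}
  \theta_a\pi_b=\theta_a\,\theta_r\pi_r\,\pi_b=0 .
\end{equation}
So the coprime pairs suffice. Linear independence and~\eqref{eq.expansion}
follow from Lemma~\ref{lem.dual}. This proves (b).

In particular, an element of $\HW$ has only finitely many nonzero
coefficients at coprime pairs. For the operator $w\in W$, this says that only
finitely many coprime pairs satisfy $a^{-1}b=w$. Let now $f$ have finite
range and preserve left antisymmetries. The right hand side
of~\eqref{eq.expansion} is then a finite sum, and it equals $f$ by
Lemmas~\ref{lem.antisym} and~\ref{lem.dual}. So $f\in\HW$. The converse has
already been seen.
\end{proof}

For $W$ infinite, the condition on the range cannot be dropped. Indeed the
sum $\sum_{a\in W}\theta_a$ is finite on each vector and preserves left
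antisymmetries, but it is not in $\HW$, by (b).

\subsection{The basis $w\pi_v$}

For $J$ spherical, let $P_J$ be the $\HW$-submodule of $kW$ formed by the
vectors which are left $r$-antisymmetric for all $r\in J$. Put
\[
  v_J=\sum_{p\in W_J}\e(p)\,p .
\]
The vectors $v_Jb$, for $\Rec(b)\cap J=\emptyset$, form a basis of $P_J$. We
have $p*a=a$ if and only if $p\in W_{\Rec(a)}$. Hence~\eqref{eq.theta} gives
\begin{equation}\label{eq.triangular}
  a\cdot\theta_a=\e(a)\,v_{\Rec(a)},\qquad
  u\cdot\theta_a=0\ \text{ unless $a$ is a suffix of $u$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(c)]
Since $(\theta_ab)^\dagger=\e(b)\,b^{-1}\pi_a$, it is enough to show that the
$\theta_ab$, for $(a,b)$ coprime, form a basis. Enumerate $W$ by increasing
length, and let $\init(f)$ be the first $u$ such that $u\cdot f\ne0$.
By~\eqref{eq.triangular}, $\init(\theta_ab)=a$, and for fixed $a$ the vectors
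$a\cdot\theta_ab$ form a basis of $P_{\Rec(a)}$. This gives linear
independence, as in~\cite{HT1}. The new point is that the corresponding
elimination stops.

For a set $\Sigma$ of reflections, let $E_\Sigma$ be the set of the $f\in\HW$
such that $(ru)\cdot f=r(u\cdot f)$ for every edge $\{u,ru\}$ whose label is
not in $\Sigma$. It is a $k$-module, stable under right multiplication by
$W$. We have $1\in E_\emptyset$. If $f\in E_\Sigma$, then $sf$ and $\pi_sf$
belong to $E_{\Sigma'}$ with $\Sigma'=\Sigma\cup s\Sigma s\cup\{s\}$. Indeed,
$s$ and $\pi_s$ send an edge $\{u,ru\}$ with label $t\neq s$ to itself or to
the edge $\{us,rus\}$, whose label is $sts$. So each element of $\HW$ lies in
$E_\Sigma$ for some $\Sigma=\Sigma_n$. Fix such a finite closed set $\Sigma$.

We claim that $\theta_a\in E_\Sigma$ for $a\in L_\Sigma$. Consider an edge
with $ru<u$ and $u^{-1}ru\notin\Sigma$. By Lemma~\ref{lem.closed}\,(a), every
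$p$ such that $p*a=u$ has $r$ as a recoil. For such a $p$, the element $q=rp$
satisfies $r*(q*a)=u$. Moreover $q*a\neq u$, since $r\notin\Rec(q)$. Thus
$q*a=ru$. Conversely, if $q*a=ru$, then $r\notin\Rec(q)$ and $(rq)*a=u$.
By~\eqref{eq.theta}, this bijection gives
$(ru)\cdot\theta_a=r(u\cdot\theta_a)$, as claimed.

Let $f\in E_\Sigma$ be nonzero, let $a=\init(f)$, and take $r\in\Rec(a)$.
Then $(ra)\cdot f=0$ while $a\cdot f\neq0$, which forces
$a^{-1}ra\in\Sigma$. Moreover $a\cdot f=(a-ra)\cdot f$ is left
$r$-antisymmetric. Therefore $a\in L_\Sigma$ and $a\cdot f\in P_{\Rec(a)}$.
Subtracting from $f$ a suitable combination of the $\theta_ab$, we obtain an
element of $E_\Sigma$ which is zero or has a later $\init$. Since $L_\Sigma$
is finite, we reach zero in finitely many steps.
\end{proof}

\section{Presentations of $\HW$}\label{sec.presentations}

We take the $\pi_s$ and the $\theta_s$ as generators, and start from the
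relations
\begin{equation}\label{eq.R0}
  \text{$0$-Hecke relations for the $\pi_s$},\quad
  \text{$0$-Hecke relations for the $\theta_s$},\quad
  \theta_s\pi_s=0 .
\end{equation}
They give a meaning to $\pi_x$ and $\theta_y$, hence to~\eqref{eq.straight}.
When $x$ and $y$ are in $S$, the proof of Proposition~\ref{prop.straight}
lists the terms of~\eqref{eq.straight}. For $s\ne t$, and writing
$w_{st}=w_{\{s,t\}}$, one gets
\begin{equation}\label{eq.R2}
  \pi_s\theta_s=\pi_s+\theta_s-1,\qquad
  \pi_s\theta_t=
  \begin{cases}
    (-1)^{m_{st}}\,\theta_{w_{st}s}\,\pi_{w_{st}t}&\text{if }m_{st}<\infty,\\
    0&\text{if }m_{st}=\infty.
  \end{cases}
\end{equation}
For instance, $\pi_s\theta_t$ is $\theta_t\pi_s$ if $m_{st}=2$, and
$-\theta_t\theta_s\pi_t\pi_s$ if $m_{st}=3$. Let $A=A(W)$ be the $k$-algebra
presented by~\eqref{eq.R0} and~\eqref{eq.R2}. It maps onto $\HW$.

\begin{theorem}\label{thm.presentation}
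Let $W$ be any finitely generated Coxeter group.
\begin{itemize}
\item[(a)] The algebra $\HW$ is presented by~\eqref{eq.R0} and by the
  finitely many relations~\eqref{eq.straight} with $x\in S$ and $y\in L$.
\item[(b)] If $W$ is of type FC, in particular if $W$ is finite, then $\HW$
  is presented by~\eqref{eq.R0} and~\eqref{eq.R2}.
\item[(c)] If $W$ is not of type FC, then $\HW$ has no presentation on the
  generators $\pi_s,\theta_s$ in which each relation involves at most two
  elements of $S$.
\end{itemize}
\end{theorem}

The proof occupies the next three subsections.

\subsection{A finite presentation}

The relations~\eqref{eq.R2} resemble the rules of Dehornoy's subword
reversing in Artin--Tits monoids~\cite{De}, with two extra terms at each
cancellation. The set $Y$ below plays the role of a Garside family, as
in~\cite{DDH}.

\begin{lemma}\label{lem.criterion}
Let $B$ be an algebra generated by elements $\pi_s,\theta_s$
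satisfying~\eqref{eq.R0}, with a morphism $B\to\HW$ which preserves the
generators. Let $\Pi$ and $T$ be the spans in $B$ of the $\pi_b$ and of the
$\theta_a\pi_b$ respectively.
\begin{itemize}
\item[(a)] If $T=B$, then the morphism is an isomorphism.
\item[(b)] Suppose that $S\subseteq Y\subseteq W$, and that
  $\pi_s\theta_y\in\sum_{a\in Y}\theta_a\Pi$ for all $s\in S$ and $y\in Y$.
  Then $T=B$.
\end{itemize}
\end{lemma}

\begin{proof}
Equation~\eqref{eq.zero} holds in $B$, so $T$ is spanned by elements which
map to a basis of $\HW$. This gives (a). For (b), let $\Theta$ be the span of
$(\theta_y)_{y\in Y}$. Iterating the hypothesis yields
$\Pi\Theta\subseteq\Theta\Pi$. Hence $T\theta_t\subseteq T$ for $t\in S$.
Since $T\pi_t\subseteq T$ and $1\in T$, we get $T=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.presentation}\,(a)]
Let $s\in S$ and $y\in L$, and let $(a,b)$ be coprime with $u=a*s=b*y$. Each
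recoil $r$ of $u$ lies outside $\Rec(a)$ or outside $\Rec(b)$. In both cases
$u^{-1}ru$ is small, by Lemma~\ref{lem.closed}\,(a). So $u$ belongs to $L$,
and so does its prefix $a$. Lemma~\ref{lem.criterion} applies with $Y=L$.
\end{proof}

\subsection{Finite groups and groups of type FC}

We do not attempt to show that rewriting with~\eqref{eq.R2} terminates.
Instead, we show that these relations already force the structure of the
modules $P_J$. For an $A$-module $M$ and a spherical $J$, put
\[
  M_J=\{\,m\in M\mid m\theta_r=m\text{ for }r\in J,\quad
  m\theta_r=0\text{ for }r\in S\setminus J\,\}.
\]

\begin{lemma}\label{lem.universal}
The map $\phi\mapsto\phi(v_J)$ is a bijection from $\Hom_A(P_J,M)$ to $M_J$.
\end{lemma}

\begin{proof}
We have $v_J\in(P_J)_J$. If $b$ has no recoil in $J$, then
$v_J\cdot\pi_b=v_Jb$, so $v_J$ generates $P_J$. The map is therefore well
defined and injective.

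Given $m\in M_J$, define a $k$-linear map $\phi$ by $\phi(v_Jb)=m\pi_b$, for
$b$ without recoil in $J$. For $r\in J$, the relation $\theta_r\pi_r=0$ shows
that $\pi_r$ kills both $v_J$ and $m$. Hence $\phi(v_J\cdot\pi_b)=m\pi_b$ for
\emph{all} $b\in W$, and $\phi$ commutes with the $\pi_s$.

Let $F_n$ be the span of the basis vectors $v_Jb$ with $\ell(b)\le n$. It
consists of the vectors of $P_J$ supported in length at most $n+\ell(w_J)$,
so it is stable under the $\theta_t$. We show by induction that $\phi$
commutes with the $\theta_t$ on $F_n$. For $n=0$, this is the definition of
$M_J$. For $n>0$, $F_n$ is spanned by $F_{n-1}$ and by vectors $v\cdot\pi_s$
with $v\in F_{n-1}$. By~\eqref{eq.R2}, we have an identity
$\pi_s\theta_t=\sum c_{a,b}\,\theta_a\pi_b$ in $A$. By induction, $\phi$
commutes with every $\theta_a$ on $F_{n-1}$. Therefore
\[
  \phi(v\cdot\pi_s\theta_t)=\sum c_{a,b}\,\phi(v\cdot\theta_a)\,\pi_b
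  =\sum c_{a,b}\,\phi(v)\,\theta_a\pi_b
  =\phi(v)\,\pi_s\theta_t=\phi(v\cdot\pi_s)\,\theta_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.presentation}\,(b)]
We apply Lemma~\ref{lem.criterion} to $B=A$.

Suppose first that $W$ is finite. We show that $\theta_aA\subseteq T$ by
decreasing induction on $\ell(a)$. Put
\[
  J=\Rec(a),\qquad N=\sum_{r\in S\setminus J}\theta_{ra}A,\qquad
  M=\theta_aA/N .
\]
Then $N\subseteq T$ by induction; note that $N=0$ when $a$ is the longest
element. Since $\theta_a\theta_r=\theta_{r*a}$, the class $m$ of $\theta_a$
lies in $M_J$. As $m$ generates $M$, the morphism $P_J\to M$ of
Lemma~\ref{lem.universal} is onto. So $M=m\Pi$, that is,
$\theta_aA=\theta_a\Pi+N\subseteq T$. The case $a=1$ gives $A=T$.

Let now $W$ be of type FC, and let $Y$ be the union of the $W_I$ for $I$
spherical. Take $s\in S$ and $y\in Y$, and put $I=\supp(y)\cup\{s\}$. If $I$
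is spherical, then the finite case, transported by the natural morphism
$A(W_I)\to A$, gives $\pi_s\theta_y\in\sum_{a\in W_I}\theta_a\Pi$.

Otherwise $s\notin\supp(y)$ and, by the FC condition, $m_{st}=\infty$ for
some $t\in\supp(y)$. For $r\neq s$ with $m_{sr}<\infty$, the element
$w_{sr}r$ has $s$ as a descent. So~\eqref{eq.R2} gives
$\pi_s\theta_r\in A\pi_s$ for all $r\neq s$. Reading the factors of
$\theta_y$ from left to right until $\theta_t$ is met, we obtain
$\pi_s\theta_y\in A\pi_s\theta_tA=0$. In both cases the hypothesis of
Lemma~\ref{lem.criterion}\,(b) holds.
\end{proof}

\subsection{The other groups}

We construct a module by sorting for another order, namely one of the twisted
orders of Dyer~\cite{Dy}.

\begin{proof}[Proof of Theorem~\ref{thm.presentation}\,(c)]
Let $I\subseteq S$ be minimal among the non-spherical subsets on which all
the $m_{st}$ are finite. The set $\Psi=(\Phi^+\setminus\Phi_I)\cup\Phi_I^-$
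contains exactly one root of each pair $\pm\alpha$. Define operators on $kW$
by
\[
  u\cdot\pi'_s=\begin{cases}us&\text{if }u\alpha_s\in\Psi,\\
  u&\text{otherwise,}\end{cases}
  \qquad\qquad\theta'_s=\pi'_s-s .
\]

Let $J=\{s,t\}$ be any pair in $S$. We claim that each coset $uW_J$ contains
an element $u_*$ such that $u_*\Phi_J^+\subseteq\Psi$. Take $u$ shortest in
its coset, so that $u\alpha_s$ and $u\alpha_t$ are positive. A combination of
these two roots with positive coefficients can lie in $\Phi_I$ only if both
of them do. There are three cases.
\begin{itemize}
\item If neither lies in $\Phi_I$, take $u_*=u$.
\item If only one does, say $u\alpha_s$, take $u_*=us$. Indeed
  $us\Phi_J^+=\{-u\alpha_s\}\cup u(\Phi_J^+\setminus\{\alpha_s\})$.
\item If both do, write $u=gd$ with $g\in W_I$ and $\Rec(d)\cap I=\emptyset$.
  Then $s'=dsd^{-1}$ belongs to $W_I$, and
  $\ell(s')+\ell(d)=\ell(ds)\le\ell(d)+1$. So $s'\in I$, and likewise
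  $dtd^{-1}\in I$. Hence $m_{st}<\infty$, and we take $u_*=uw_J$.
\end{itemize}
By the claim, the bijection $z\mapsto u_*z$ from $W_J$ to $uW_J$ carries
$\pi_s,\pi_t,\theta_s,\theta_t$ to $\pi'_s,\pi'_t,\theta'_s,\theta'_t$. So
the primed operators satisfy every relation of $\HW$ which involves at most
two elements of $S$.

Take now $t\in I$ and $x=w_{I\setminus\{t\}}$. For every $u$, the set
$\Des(u*x)$ is spherical and contains $I\setminus\{t\}$, so it does not
contain $t$. Thus $\pi_x\theta_t=0$ in $\HW$. On the other hand
$1\cdot\pi'_r=1$ for all $r\in I$, so that
$1\cdot\pi'_x\theta'_t=1-t\neq0$.
\end{proof}

\subsection{The symmetric groups}

We return to the generators $s$ and $\pi_s$.

\begin{corollary}\label{cor.conjecture}
The algebra $\mathrm H\sg n$ is presented by the Coxeter relations for the
$s$, the $0$-Hecke relations for the $\pi_s$, and
\begin{alignat}{2}
  s\pi_s&=\pi_s,\qquad&
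  \pi_ts&=\pi_t\pi_s+st\,\pi_s\pi_t-\pi_s\pi_t\pi_s\quad(m_{st}=3),
  \label{eq.HT1}\\
  \pi_ss&=1+s-\pi_s,\qquad&
  \pi_ts&=s\pi_t\quad(m_{st}=2).\label{eq.HT2}
\end{alignat}
\end{corollary}

The mixed relations listed in~\cite[Conjecture~1]{HT1} are~\eqref{eq.HT1} and
$s_1\pi_2s_1=s_2\pi_1s_2$, which is thus redundant. The elementary
relations~\eqref{eq.HT2} are not in that list, and we read the conjecture as
including them. The first of them follows from identities stated earlier
in~\cite{HT1}. Without it the statement would fail for a trivial reason: over
$\mathbb C$, the assignment $s\mapsto1$, $\pi_s\mapsto0$ violates it and
satisfies all the others.

\begin{proof}
These relations hold in $\mathrm H\sg n$~\cite{HT1}, as one checks on a coset
of a parabolic subgroup of rank at most two. Let $C$ be the algebra which
they present. For $|J|\le2$, let $C_J$ be its subalgebra generated by the $s$
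and $\pi_s$ with $s\in J$, and let $U$ be the span of the $w\pi_v$ with
$w,v\in W_J$. Then $U$ is stable under left multiplication by $W_J$, and
under right multiplication by the $\pi_s$ with $s\in J$.

To get $U=C_J$, it suffices to show that $\pi_vs\in U$ for $v\in W_J$ and
$s\in J$. If $vs<v$, then $\pi_vs=\pi_{vs}+\pi_{vs}s-\pi_v$. So we may assume
that $vs>v$. The case $v=1$ is clear, and the case $v=t$ is a defining
relation. There remains $v=st$ with $m_{st}=3$, for which
\[
  \pi_s\pi_ts=\pi_s\,st\,\pi_s\pi_t=(t+st-\pi_st)\,\pi_s\pi_t\in U .
\]

Since $s\pi_s=\pi_s$, the module $U$ is spanned by the $w\pi_v$ such that
$\Des(w)\cap\Rec(v)=\emptyset$. By Theorem~\ref{thm.main}\,(c), $C_J$ embeds
in $\mathrm H\sg n$. Hence the generators $\pi_s$ and $\theta_s=\pi_s-s$ of
$C$ satisfy~\eqref{eq.R0} and~\eqref{eq.R2}. We obtain surjections
$A\to C\to\mathrm H\sg n$, whose composite is bijective by
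Theorem~\ref{thm.presentation}\,(b).
\end{proof}

\section{The representation theory of $\HW$}\label{sec.representations}

\begin{definition}
An $\HW$-module is \emph{smooth} if each of its vectors is killed by all but
finitely many of the $\theta_a$.
\end{definition}

Smoothness is inherited by submodules, quotients and direct sums.
By~\eqref{eq.triangular}, $kW$ and the $P_J$ are smooth. When $W$ is finite
every module is smooth, so the next theorem contains the description of the
projective modules and the Morita equivalence of~\cite{HT1,HT2}.

\begin{theorem}\label{thm.morita}
Let $J$ and $K$ range over the spherical subsets of $S$.
\begin{itemize}
\item[(a)] The $P_J$ are projective in the category of smooth modules, and
  they generate it.
\item[(b)] The $k$-module $\Hom(P_J,P_K)$ is free on the inclusion map if
  $K\subseteq J$, and is zero otherwise.
\item[(c)] The category of smooth modules is equivalent to the category of
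  modules over the incidence algebra of the poset of spherical subsets of
  $S$.
\end{itemize}
In particular, over a field, the simple smooth modules are the
$P_J/\sum_{K\supsetneq J}P_K$.
\end{theorem}

\begin{proof}
(a) Let $I_n$ be the right ideal of the $f\in\HW$ which kill all the $u\in W$
of length at most $n$. By~\eqref{eq.expansion} and~\eqref{eq.triangular},
$I_n=\sum_{\ell(a)>n}\theta_a\HW$. So a module is smooth if and only if each
of its vectors is killed by some $I_n$.

We use the vectors $e_a=v_{\Rec(a)}\,a\in P_{\Rec(a)}$; see~\cite{HT1} for
such a basis, and~\cite{DDJO} for infinite groups. Since $e_a$ is $a$ plus
shorter terms, the $e_a$ with $\ell(a)\le n$ span the same module as the
$u$ with $\ell(u)\le n$. Hence $f\mapsto(e_a\cdot f)_a$ defines an injective
morphism of modules
\[
  \HW/I_n\longrightarrow\bigoplus_{\ell(a)\le n}P_{\Rec(a)} .
\]
By~\eqref{eq.triangular}, $\theta_ab$ sends $e_a$ to $\e(a)v_{\Rec(a)}b$, and
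kills the other $e_{a'}$ with $\ell(a')\le\ell(a)$. So this morphism is onto,
by triangularity. These isomorphisms are compatible with the projections from
$n+1$ to $n$. For $M$ smooth, we get an isomorphism of $k$-modules, natural
in $M$:
\[
  M=\bigcup_n\Hom(\HW/I_n,M)\ \simeq\ \bigoplus_{a\in W}\Hom(P_{\Rec(a)},M).
\]
Every spherical $J$ occurs here, as $\Rec(w_J)$. So each functor
$\Hom(P_J,-)$ is a direct summand of the forgetful functor, and is exact.
Moreover, these functors all vanish on $M$ only if $M=0$.

(b) A morphism from $P_J$ to $P_K$ is determined by the image $m$ of $v_J$,
which lies in $(kW)_J$. For $s\notin J$, the equation $m\cdot\theta_s=0$ says
that no element of the support of $m$ has $s$ as a descent. For $s\in J$, the
equation $m\cdot\theta_s=m$ gives $ms=-m$. So the support of $m$ is a union
of cosets $uW_J$ whose shortest elements have no descent at all. Hence $m$ is
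a multiple of $v_J$. A nonzero multiple of $v_J$ lies in $P_K$ exactly when
$K\subseteq J$.

(c) By (a), $P=\bigoplus_JP_J$ is a projective generator of the abelian
category of smooth modules, which has arbitrary direct sums. As $P$ is
finitely generated, $\Hom(P,-)$ commutes with them. Under these conditions,
$\Hom(P,-)$ is an equivalence with the category of modules over
$\End(P)$~\cite[Chapter~IV]{Mi}. By (b), this is the incidence algebra. Over
a field, the $P_J$ thus correspond to its indecomposable projective modules,
and $\sum_{K\supsetneq J}P_K$ to their radicals.
\end{proof}

\end{document}
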